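\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\eps{\varepsilon}

\begin{document}
\title[Weyl's inequality for subconvex $L^p$-sets]{Weyl's inequality for subconvex $L^p$-sets:\\ sharp exponents and the range of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate Weyl sums of degree $k\ge 3$ over subconvex $L^p$-sets. When $1\le p\le 2-2/k$, we find the exact exponent with which the denominator of the leading coefficient enters such estimates. It is $1/(k+\nu)$, where $\nu=(2p-2)/(2-p)$, whereas the exponent known previously was of order $1/k^2$. We show that Wooley's range $p\le 4/3$ for the cubic Weyl inequality cannot be enlarged. We also obtain Vinogradov's exponent $1/(k(k-1))$ for all $p\le 4/3$, and for any $p<3/2$ once $k$ is large.
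\end{abstract}
\maketitle

\section{Introduction}
Wooley \cite{Woo} has shown that Weyl's inequality survives when the variable is confined to a set whose exponential sum has an essentially minimal $L^{4/3}$-norm. He obtains weaker estimates when $4/3$ is replaced by any $p<2$. Our purpose is to find out how much such a restriction really costs.

We begin with the definitions. Given a non-empty set $\mathscr A\subseteq\mathbb N$, put $\mathscr A(N)=\mathscr A\cap[1,N]$ and
\[
g(\beta)=\sum_{n\in\mathscr A(N)}e(n\beta),
\]
where $e(z)=e^{2\pi{\rm i}z}$. Let $1\le p<2$. The set $\mathscr A$ is a {\it weakly subconvex $L^p$-set} when
\[
\int_0^1|g(\beta)|^p\d\beta\ll N^{\eps-1}|\mathscr A(N)|^p
\]
for each $\eps>0$ and all large $N$. It is {\it strongly subconvex} when this holds with $\eps=0$.

Let $\psi(x)=\alpha_kx^k+\ldots+\alpha_0$ be a real polynomial, and suppose throughout that $a\in\mathbb Z$ and $q\in\mathbb N$ satisfy $(a,q)=1$ and $|\alpha_k-a/q|\le q^{-2}$. Write
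\[
F=\sum_{n\in\mathscr A(N)}e(\psi(n)),\qquad \Xi=q^{-1}+qN^{-k},\qquad \Theta=q^{-1}+N^{-1}+qN^{-k},
\]
and
\[
K_k=\min\{2^{k-1},k(k-1)\},\qquad \mu=\min\Bigl\{\frac12,\frac2p-1\Bigr\},\qquad \nu=\frac{2p-2}{2-p}.
\]
For $\mathscr A=\mathbb N$, Weyl's inequality and Vinogradov's mean value theorem \cite{BDG,Woo19} give $F\ll N^{1+\eps}\Theta^{1/K_k}$. For a weakly subconvex $L^p$-set and $k\ge3$, Theorems 1.2 and 1.3 of \cite{Woo} assert that
\begin{equation}\label{1.1}
F\ll N^{1+\eps}\Theta^{\omega},\qquad \omega=\max\Bigl\{2^{2-k}\mu,\ \min\Bigl\{\frac1{k^2-k},\frac{2/p-1}{k^2-k-2}\Bigr\}\Bigr\}.
\end{equation}
Thus Weyl's exponent is retained for $p\le4/3$, and Vinogradov's for $p\le1+1/(k^2-k-1)$.

Our main result is proved in \S\S2 and 3. It involves the exponents
\[
\kappa=\begin{cases}1/(k+\nu),&\text{when $1\le p\le2-2/k$,}\\ 1/p-1/2,&\text{when $2-2/k<p<2$,}\end{cases}
\]
and
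\[
\rho=\begin{cases}(4/p-3)/K_k+(2-2/p)/K_{k-1},&\text{when $1\le p\le4/3$,}\\ (2/p-1)/K_{k-1},&\text{when $4/3<p<2$.}\end{cases}
\]
Note that $1/\kappa=\max\{k+\nu,2+2\nu\}\le k(1+\nu)$, so that $\kappa\ge(2/p-1)/k\ge\mu/k$.

\begin{theorem}\label{t1}
Let $k\ge3$ and $1\le p<2$, and let $\mathscr A$ be a weakly subconvex $L^p$-set. Then
\[
F\ll N^{1+\eps}\bigl((q^{-1}+qN^{-k})^{\kappa}+N^{-\rho}\bigr).
\]
When $p\le2-2/k$, this estimate becomes false if $\kappa$ is increased, no matter which positive number is put in place of $\rho$.
\end{theorem}

One has $\rho\ge2^{2-k}\mu$. Also $\kappa>\omega$, except that $\kappa=\omega$ when $k=3$ and $p\ge4/3$. Hence Theorem \ref{t1} contains \cite[Theorem 1.2]{Woo} for all $k$, and contains \eqref{1.1} for $k\le5$. For $\mathscr A=\mathbb N$, estimates of this shape with $\kappa=1/k$ come from the work of Baker \cite{Bak86,Bak16} and its recent refinement by Hu \cite{Hu}. The optimality of $\kappa$ rests on the following examples, constructed in \S4.

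\begin{theorem}\label{t2}
Let $k\ge2$, $1<p<2$ and $0<\vartheta\le1$. There is a strongly subconvex $L^p$-set $\mathscr A$ such that, for infinitely many pairs of natural numbers $N$ and $q$ with $q\asymp N^\vartheta$, one has
\[
\biggl|\sum_{n\in\mathscr A(N)}e(n^k/q)\biggr|\gg Nq^{-1/(k+\nu)}.
\]
\end{theorem}

Since $\nu\to\infty$ as $p\to2$, there is no degree in which Weyl's inequality extends unimpaired to all $p<2$. For $k=2$ it fails for every $p>1$. For $k=3$ it fails for every $p>4/3$, so the range in \cite[Theorem 1.2]{Woo} is exactly right for cubic polynomials.

In \S\S5 and 6 we improve the dependence on $N$.

\begin{theorem}\label{t3}
Let $k\ge6$ and $1\le p<2$, and let $\mathscr A$ be a weakly subconvex $L^p$-set. Then
\[
F\ll N^{1+\eps}\bigl(\Theta(\Xi+N^{4/k-2})\bigr)^{\mu/(k(k-1))}.
\]
In particular, one has $F\ll N^{1+\eps}\Theta^{1/(k(k-1))}$ whenever $p\le4/3$.
\end{theorem}

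This contains \eqref{1.1} for $k\ge6$. To illustrate, take $k=10$ and $p=4/3$, where $\omega=1/176$. We have $\kappa=1/11$. Theorem \ref{t3} gives the exponent $1/90$ for all $q$, and saves $N^{13/900-\eps}$ when $N^2\le q\le N^8$.

\begin{theorem}\label{t4}
For each $\gamma>0$ there is a number $k_0(\gamma)$ with the following property. Let $k\ge k_0(\gamma)$ and $1\le p<2$, and let $\mathscr A$ be a weakly subconvex $L^p$-set. Then
\[
F\ll N^{1+\eps}\bigl(\Xi^\kappa+(\Theta N^{\gamma-2})^{\mu/(k(k-1))}\bigr).
\]
\end{theorem}

As $\kappa\ge\mu/k$, it follows that $\omega$ may be replaced in \eqref{1.1} by $(3-o(1))\mu/k^2$ as $k\to\infty$. For $p\ge4/3$ this is asymptotically $3\omega$. Moreover $3\mu>1$ when $p<3/2$, and so we pass beyond $4/3$.

\begin{corollary}
Let $1\le p<3/2$, and let $k$ be large in terms of $p$. Then every weakly subconvex $L^p$-set satisfies $F\ll N^{1+\eps}\Theta^{1/(k(k-1))}$.
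\end{corollary}

Two matters are left open. First, we do not claim that the powers of $N$ are optimal; the truth is unknown even for $\mathscr A=\mathbb N$. Second, when $p>2-2/k$ we show only that the best exponent of $\Xi$ lies between $1/p-1/2$ and $1/(k+\nu)$. Our upper bounds apply also to bounded weights, and for these $\kappa$ is optimal for every $p$ (see \S4).

The method of \cite{Woo} is to apply H\"older's inequality to the whole Weyl sum. In proving Theorem \ref{t1}, we first cut the sum into pieces according to the size of $\psi''(n)$ at the real place and at the primes dividing a common denominator of the coefficients. Pieces on which $\psi''$ is small are sparse, and we estimate them trivially. H\"older's inequality is used only on the others. Theorems \ref{t3} and \ref{t4} come from new bounds for the fourth moment considered in \cite[\S4]{Woo}.

Statements involving $\eps$ are asserted for every $\eps>0$. Implicit constants may depend on $\eps$, $k$, $p$, $\mathscr A$ and other fixed parameters, but not on $\psi$. We take $N$ to be a large integer, and assume that $q\le N^k$, the upper bounds being trivial otherwise. We write $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$, and $\Delta_hP(x)=P(x+h)-P(x)$. The letter $\varpi$ denotes a prime.

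\section{Weyl sums over subconvex $L^p$-sets, I: the major arcs}
For a set of integers $\mathscr E\subseteq[1,N]$, put
\[
G(\beta;\mathscr E)=\sum_{n\in\mathscr E}e(\psi(n)+\beta n).
\]
Write $G(\beta)$ when $\mathscr E=\{1,\ldots,N\}$, and define
\[
U=N^{-3}\int_0^1|G(\beta)|^4\d\beta,\qquad V=N^{-1}\sup_\beta|G(\beta)|.
\]
As in \cite{Woo}, the sum of $e(\psi(n))$ over $\mathscr A\cap\mathscr E$ equals $\int_0^1G(\beta;\mathscr E)g(-\beta)\d\beta$. By H\"older's inequality, this is $\ll N^{1-1/p+\eps}$ times the $L^{p/(p-1)}$-norm of $G(\,\cdot\,;\mathscr E)$. The same holds with any larger value of $p$, since $|g|\le N$. Interpolation between the exponents $2$, $4$ and $\infty$ therefore gives
\begin{gather}
\sum_{n\in\mathscr A\cap\mathscr E}e(\psi(n))\ll N^{1+\eps}\bigl(|\mathscr E|/N\bigr)^{1-1/p}\Bigl(N^{-1}\sup_\beta|G(\beta;\mathscr E)|\Bigr)^{2/p-1},\label{2.1}\\
F\ll N^{1+\eps}U^{\mu/2},\label{2.2}\\
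F\ll N^{1+\eps}U^{1-1/p}V^{4/p-3}\qquad(1\le p\le4/3).\label{2.3}
\end{gather}

For $2\le j\le k+1$, a {\it splitting of level $j$} is a decomposition
\begin{equation}\label{2.4}
\psi=\psi_0+f/r+\phi,\qquad f(x)=\sum_{i=j}^ka_ix^i,\qquad\phi(x)=\sum_{i=j}^k\beta_ix^i,
\end{equation}
with $\deg\psi_0<j$, $r\in\mathbb N$, $a_i\in\mathbb Z$ and $(r,a_j,\ldots,a_k)=1$. Its {\it height} is $rB$, where $B=1+\sum_i|\beta_i|N^i$. The least height of a splitting of level $j$ is
\[
R_j=\min_{r\in\mathbb N}\Bigl(r+\sum_{i=j}^kN^i\|r\alpha_i\|\Bigr).
\]
Thus $R_{k+1}=1$. If $1\le r<q/2$, then $\|r\alpha_k\|\ge1/(2q)$, and consequently
\begin{equation}\label{2.5}
R_2\ge R_3\ge\ldots\ge R_k\ge(2\Xi)^{-1}.
\end{equation}

We first dissect a complete sum. The descent is modelled on Hua's (see \cite[Theorem 7.1]{Vau}), but it follows the zeros of $f''$ rather than those of $f'$.

\begin{lemma}\label{l21}
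Let $f(x)=a_kx^k+\ldots+a_2x^2$, with $(r,a_2,\ldots,a_k)=1$. The residues modulo $r$ can be partitioned into $O(r^\eps)$ sets $\mathscr C$, each lying in a single class modulo some divisor $m$ of $r$, in such a way that
\[
\sum_{x\in\mathscr C}e\bigl((f(x)+bx)/r\bigr)\ll r^{1/2+\eps}m^{k/2-1}\qquad(b\in\mathbb Z).
\]
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, it suffices to treat $r=\varpi^w$, using $O(w)$ sets and obtaining the bound $O(r^{1/2}m^{k/2-1})$.

We declare certain classes $x_0\pmod{\varpi^u}$ to be active, starting with the single class having $u=0$. For an active class put $m=\varpi^u$, and write
\[
f(x_0+my)=f(x_0)+mf'(x_0)y+\varpi^vP(y),
\]
where $P\in\mathbb Z[y]$ is non-zero modulo $\varpi$. The Taylor coefficients of $f$ at $x_0$ of orders $2,\ldots,k$ are not all divisible by $\varpi$, so $2u\le v\le ku$. If $v\ge w$, we take the whole class as a set $\mathscr C$. The trivial bound $r/m\le r^{1/2}m^{k/2-1}$ then suffices.

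Suppose that $v<w$, and let $\varpi^\tau$ be the largest power of $\varpi$ dividing all coefficients of $P''$. Then $\varpi^\tau\le k^2$, and $\tau=0$ when $\varpi>k$. For each zero $y_0$ of $\varpi^{-\tau}P''$ modulo $\varpi$, we declare the class $x_0+my_0\pmod{\varpi^{u+1}}$ active. The rest of the class of $x_0$ forms a set $\mathscr C$. By Gauss's lemma, the polynomial $f''$ has a zero $\xi\in\overline{\mathbb Q}_\varpi$ with $|\xi-x_0-my_0|_\varpi<\varpi^{-u}$. These discs are disjoint for distinct classes modulo $\varpi^{u+1}$. Hence at most $k-2$ such classes are active, and there are $O(w)$ sets in all.

Put $t=w-v$. The sum over $\mathscr C$ either vanishes or has modulus $\varpi^{w-u-t}|S|$, where
\[
S=\sum_{\substack{y\bmod\varpi^t\\ \varpi^{\tau+1}\nmid P''(y)}}e(P_1(y)/\varpi^t)
\]
and $P_1(y)=P(y)+cy$ for some integer $c$. It is enough to show that $S\ll\varpi^{t/2}$, because $w-u-t/2\le w/2+(k/2-1)u$.

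For $t=1$ this is trivial if $\varpi\le k$. Otherwise it follows from Weil's bound, since only $O(1)$ terms are omitted. For $t\ge2$, put $n=\lfloor t/2\rfloor$. Shifting $y$ by multiples of $\varpi^{t-n}$ shows that only those $y$ with $\varpi^n\mid P_1'(y)$ contribute. By Hensel's lemma, they lie in $O(1)$ classes modulo $\varpi^n$. Each class contributes at most $\varpi^{t-n}$, which suffices if $t$ is even or $\varpi\le k$. In the remaining case, Taylor's formula shows that each class contributes $\varpi^n$ times a quadratic Gauss sum of modulus $\varpi^{1/2}$.
\end{proof}

Next we bring in the real place.

\begin{lemma}\label{l22}
Suppose that $\psi$ has a splitting of level $2$ and height $R\le N^2$. Then $\{1,\ldots,N\}$ can be partitioned into $O(N^\eps)$ sets $\mathscr E$, for each of which there is a number $m\ge1$ with
\[
|\mathscr E|\ll1+N/m\quad\text{and}\quad\sup_\beta|G(\beta;\mathscr E)|\ll N^\eps(N+R)R^{-1/2}m^{k/2-1}.
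\]
\end{lemma}

\begin{proof}
Use the notation \eqref{2.4}. We claim that $[1,N]$ can be divided into $O(\log N)$ intervals $I$, each of length $O(N/m_1)$ for some $m_1\ge1$, on which $\phi'$ is monotonic and
\begin{equation}\label{2.6}
T(\beta):=\sum_{n\in I}e(\phi(n)+\beta n)\ll(1+B/N)NB^{-1/2}m_1^{k/2-1}\qquad(\beta\in\mathbb R).
\end{equation}
This is trivial when $B\le2$. Otherwise the largest coefficient of the polynomial $N^2\phi''(Nt)$ has order $B$. Let $z_i$ be its complex zeros, and let $\varrho(t)$ be the least of $1$ and the numbers $|t-\operatorname{Re}z_i|$. For $0\le t\le1$ one has $|t-z_i|\gg(1+|z_i|)\varrho(t)$, whence
\[
|\phi''(Nt)|\gg BN^{-2}\varrho(t)^{k-2}.
\]
Let $m_0$ be the least power of $2$ with $m_0^k\ge B$. Divide $[1,N]$ into the set where $\varrho(x/N)\le1/m_0$, on which we put $m_1=m_0$, and the sets where $1/(2m_1)<\varrho(x/N)\le1/m_1$, for $m_1=1,2,4,\ldots,m_0/2$. Each is a union of $O(1)$ intervals of length $O(N/m_1)$ on which $\phi'$ is monotonic. When $m_1=m_0$, the bound \eqref{2.6} is trivial. For the other intervals we use van der Corput's lemma \cite[Chapter V, Lemma 4.6]{Zyg}: if $|\phi''|\ge\lambda>0$ on $I$, then
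\[
T(\beta)\ll(1+\sup\nolimits_I|\phi'|)(1+\lambda^{-1/2}).
\]
Since $|\phi'|\le kB/N$ and $B\le N^2$, the claim follows.

When $\|\beta\|>2kB/N$, the Kusmin--Landau inequality gives $T(\beta)\ll\|\beta\|^{-1}$. For any $\beta$, there are $O(\min\{r,1+R/N\})$ residues $b$ with $\|\beta+b/r\|\le2kB/N$. Applying \eqref{2.6} to these, we obtain
\begin{align*}
\sum_{b=1}^r|T(\beta+b/r)|&\ll(N+R)B^{-1/2}m_1^{k/2-1}+N/B+r\log(2r)\\
&\ll N^\eps(N+R)B^{-1/2}m_1^{k/2-1}.
\end{align*}

Now let $\mathscr C$ be a set from Lemma \ref{l21}, with associated divisor $m_2$. Let $\mathscr E$ consist of the integers in $I$ whose residue lies in $\mathscr C$, and put $m=m_1m_2$. Then $|\mathscr E|\ll1+N/m$, and
\[
|G(\beta;\mathscr E)|\le\frac1r\sum_{b=1}^r\Bigl|\sum_{x\in\mathscr C}e\bigl((f(x)-bx)/r\bigr)\Bigr|\,|T(\beta+\alpha_1+b/r)|.
\]
The conclusion follows from Lemma \ref{l21} and the previous estimate.
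\end{proof}

\begin{lemma}\label{l23}
If $R_2\le N$, then $F\ll N^{1+\eps}R_2^{-\kappa}\ll N^{1+\eps}\Xi^\kappa$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l22} with $R=R_2$. Note that $1/p-1/2=1/(2+2\nu)$ and $1/p=(2+\nu)/(2+2\nu)$. A set $\mathscr E$ with $m>R^{1/(k+\nu)}$ has $O(NR^{-\kappa})$ elements. By \eqref{2.1}, any other set contributes
\[
\ll N^{1+\eps}m^{1/p-1}\bigl(R^{-1/2}m^{k/2-1}\bigr)^{2/p-1}=N^{1+\eps}\bigl(m^{k-2-\nu}/R\bigr)^{1/(2+2\nu)}.
\]
If $p>2-2/k$, then $\nu>k-2$, and this is at most $N^{1+\eps}R^{-1/(2+2\nu)}$. Otherwise it is largest at $m=R^{1/(k+\nu)}$, where it equals $N^{1+\eps}R^{-1/(k+\nu)}$. This proves the first bound, and the second follows from \eqref{2.5}.
\end{proof}

In particular, when $\psi(x)=ax^k/q$ one has $F\ll N^{1+\eps}q^{-\kappa}$ for all $q\le N$. For $p\le 2-2/k$, this matches Theorem \ref{t2} for every $\vartheta$.

\section{Weyl sums over subconvex $L^p$-sets, II: the minor arcs}
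We need the inverse theorem for Weyl sums in the following form.

\begin{lemma}[Baker, Hu]\label{l31}
Let $n\ge2$ and $\delta>0$. Suppose that $Y\le N$, $\lambda\ge N^{\delta-1/K_n}$ and
\[
\Bigl|\sum_{1\le x\le Y}e(\theta_1x+\ldots+\theta_nx^n)\Bigr|\ge\lambda N.
\]
Then there are $r\in\mathbb N$ and $b_1,\ldots,b_n\in\mathbb Z$ with
\[
r+\sum_{l=1}^nN^l|r\theta_l-b_l|\ll N^\delta\lambda^{-n}\quad\text{and}\quad(r,b_2,\ldots,b_n)\le N^\delta.
\]
\end{lemma}

\begin{proof}
We have $Y\ge\lambda N\ge N^{1/2}$, and the assertion with $Y$ in place of $N$ implies the one stated. So suppose that $Y=N$. For $n\le5$ the lemma is \cite[Theorem 5.1]{Bak86}. For $n\ge6$ the first conclusion is \cite[Theorem 1.3]{Hu}, and we may assume that $(r,b_1,\ldots,b_n)=1$. If $(r,b_2,\ldots,b_n)>1$, then $e((b_1x+\ldots+b_nx^n)/r)$ sums to zero over each period. Partial summation then gives $\lambda N\ll N^\delta\lambda^{-n}$, which is impossible because $K_n\ge n+1$.
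\end{proof}

We also use a familiar inversion (compare \cite[\S5]{Hu}). If $P(x)=\sum_{i\le k}\lambda_ix^i$, then the coefficient of $x^l$ in $\Delta_hP$ is
\begin{equation}\label{3.1}
\theta_l=\sum_{i>l}\binom ilh^{i-l}\lambda_i.
\end{equation}
For $h=1$ this triangular system has determinant $k!$. By homogeneity, there are integers $c_{il}$, depending only on $k$, such that
\begin{equation}\label{3.2}
k!\,h\lambda_i=\sum_{l=i-1}^{k-1}c_{il}h^{l-i+1}\theta_l\qquad(1\le i\le k).
\end{equation}
This identity holds over any commutative ring. Finally, Parseval's identity shows that
\begin{equation}\label{3.3}
U=N^{-1}+2N^{-3}\sum_{1\le h<N}|S_h|^2,\qquad\text{where}\quad S_h=\sum_{1\le x\le N-h}e(\Delta_h\psi(x)).
\end{equation}

\begin{lemma}\label{l32}
If $k\ge3$ and $R_2>N$, then $V\ll N^{\eps-1/K_k}$ and $U\ll N^{\eps-2/K_{k-1}}$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{l31}, since $K_k\ge k$. For the second, write $K=K_{k-1}$ and fix a small $\delta>0$. Let $N^{\delta-1/K}\le\lambda\le1$, and put $T=N^\delta\lambda^{1-k}$. Since $K\ge k-1$, we have $T\le N$. We shall show that the number $Z$ of integers $h$ with $|S_h|\ge\lambda N$ satisfies
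\begin{equation}\label{3.4}
Z\ll N^{\delta+\eps}T.
\end{equation}
Granted this, one has $Z\lambda^2/N\ll N^{2\delta+\eps-1+(k-3)/K}\le N^{2\delta+\eps-2/K}$. A dyadic dissection of \eqref{3.3} then gives $U\ll N^{2\delta+\eps-2/K}$, as required.

For each $h$ counted by $Z$, apply Lemma \ref{l31} to $\Delta_h\psi$ to obtain $r,b_1,\ldots,b_{k-1}$. Put $m=k!\,rh$ and $v_i=\sum_lc_{il}h^{l-i+1}b_l$. By \eqref{3.2},
\[
0<m\ll NT\quad\text{and}\quad|m\alpha_i-v_i|\ll TN^{1-i}\qquad(2\le i\le k).
\]
Each $m$ arises from $O(N^\eps)$ values of $h$. Keep one $h$ for each $m$, and let $Z_1$ be the number kept. We use the fact that a parallelogram centred at the origin and containing two linearly independent integer points contains $O(\text{area})$ integer points.

If the points $(m,v_i)$ span $\mathbb R^2$ for some $i\ge3$, then $Z_1\ll T^2N^{2-i}\le T$. Otherwise the fractions $v_i/m$ $(3\le i\le k)$ are independent of $h$. Let $s$ be their least common denominator, so that $s\mid m$. Inverting the definition of the $v_i$ by \eqref{3.1}, we find that
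\[
\frac{b_l}r=\sum_{i>l}\binom ilh^{i-l}\frac{v_i}m\in\frac1s\mathbb Z\qquad(2\le l\le k-1).
\]
Hence $r\le s(r,b_2,\ldots,b_{k-1})\le sN^\delta$, and $m/s\ll N^{1+\delta}$. If the points $(m/s,v_2)$ span $\mathbb R^2$, it follows that $Z_1\ll N^\delta T$.

In the remaining case, all vectors $(m,v_2,\ldots,v_k)$ are positive integral multiples of one integer vector. One of the multipliers is at least $Z_1$, so $R_2\ll NT/Z_1$. As $R_2>N$, we get $Z_1\ll T$. This proves \eqref{3.4}.
\end{proof}

\begin{proof}[The proof of the estimate in Theorem \ref{t1}]
If $R_2\le N$, apply Lemma \ref{l23}. If $R_2>N$, insert the bounds of Lemma \ref{l32} into \eqref{2.3} when $p\le4/3$, and into \eqref{2.2} when $p>4/3$. In both cases $F\ll N^{1-\rho+\eps}$.
\end{proof}

\section{Extremal subconvex $L^p$-sets}
The proof of Lemma \ref{l23} suggests where to look for examples. We delete a periodic set from a sparse progression on which $\psi''$ is arithmetically small.

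First we record a moment estimate. Let $w$ be a sequence of period $L$ with $|w|\le1$, and let $M\in\mathbb N$. Put $P(\beta)=\sum_{x=1}^Lw(x)e(x\beta)$. By H\"older's inequality and orthogonality, the mean of $|P((\beta+b)/L)|^p$ over $1\le b\le L$ is at most $L^{p/2}$. Hence, for $1<p<2$,
\begin{equation}\label{4.1}
\int_0^1\Bigl|\sum_{x=1}^{LM}w(x)e(x\beta)\Bigr|^p\d\beta\le L^{p/2}\int_0^1\Bigl|\sum_{y=1}^Me(y\beta)\Bigr|^p\d\beta\ll L^{p/2}M^{p-1}.
\end{equation}

\begin{proof}[The proof of Theorem \ref{t2}]
For $t\in\mathbb N$, put
\[
m=2^t,\qquad L=2^{\lfloor\nu t\rfloor},\qquad q=m^kL,
\]
and let $N=N_t$ be the least power of $2$ with $N^\vartheta\ge q$. Then $q\mid N$ and $m\asymp q^{1/(k+\nu)}$. Define
\[
\mathscr B_t=\{mx:x\in\mathbb N,\ N/2<mx\le N,\ \cos(2\pi x^k/L)>0\}.
\]
Let $t$ run through a sequence so sparse that each $N_t$ exceeds the cube of its predecessor, and put $\mathscr A=\mathbb N\setminus\bigcup_t\mathscr B_t$. This set contains all odd numbers.

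For any $Y$, the integers $x$ with $mx\in\mathscr B_t\cap[1,Y]$ make up at most $N/(mL)$ consecutive periods of a set of period $L$, together with at most $L$ further integers. By \eqref{4.1}, and by Parseval's identity for the latter integers,
\[
\int_0^1\Bigl|\sum_{n\in\mathscr B_t\cap[1,Y]}e(n\beta)\Bigr|^p\d\beta\ll L^{p/2}\Bigl(\frac N{mL}\Bigr)^{p-1}=N^{p-1}(L/m^\nu)^{1-p/2}\le N_t^{p-1}.
\]
Only those $t$ with $N_t<2Y$ affect $\mathscr A(Y)$. By Minkowski's inequality, the exponential sum over $\mathscr A(Y)$ therefore has $L^p$-norm $O(Y^{1-1/p})$. Thus $\mathscr A$ is a strongly subconvex $L^p$-set.

Now take $t$ large in our sequence. We use the bound $\sum_{x=1}^re(bx^k/r)\ll r^{1-1/k}$, valid for $(b,r)=1$ (see \cite[Theorem 4.2]{Vau}). It shows first that
\[
\sum_{n=1}^Ne(n^k/q)\ll Nq^{-1/k}=L^{-1/k}N/m.
\]
Since $\max\{0,\cos\theta\}\ge\frac14+\frac12\cos\theta+\frac14\cos2\theta$, it shows also that
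\[
\operatorname{Re}\sum_{n\in\mathscr B_t}e(n^k/q)=\frac N{2mL}\sum_{x=1}^L\max\{0,\cos(2\pi x^k/L)\}\ge\frac N{8m}\bigl(1-O(L^{-1/k})\bigr).
\]
The earlier sets in the sequence have at most $N^{1/3}=o(N/m)$ elements altogether. Since $L\to\infty$, the sum over $\mathscr A(N)$ has modulus $\gg N/m$.
\end{proof}

Taking $\vartheta$ small, we obtain the last assertion of Theorem \ref{t1} for $p>1$. For $p=1$, take $\mathscr A=\mathbb N$ and $q=\varpi^k$ with $\varpi>k$, and let $N$ be a large fixed power of $q$. Then $\sum_{n\le N}e(n^k/q)=Nq^{-1/k}$ by \cite[Lemma 4.4]{Vau}.

Our upper bounds hold, with the same proofs, when the indicator function of $\mathscr A$ is replaced by any weight $w$ with $|w|\le1$ whose exponential sum has $p$-th moment $O(N^{p-1+\eps})$. By \eqref{4.1}, the weight $w(n)=q^{1/2-1/p}e(-n^k/q)$ is admissible when $q\mid N$ and $p>1$. With $\psi(x)=x^k/q$, it gives $F=Nq^{1/2-1/p}$. For weights, therefore, the exponent $\kappa$ is optimal throughout $1\le p<2$.

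\section{The fourth moment and Vinogradov's mean value theorem}
In this section $k\ge6$. We estimate the sums $S_h$ in \eqref{3.3} on short progressions $y+dx$, and average over $h$, $d$ and $y$ together. Shifts by products go back to Vinogradov and Korobov. Our passage from a mean value to a spacing problem is of the kind used by Heath-Brown \cite{HB}. We begin by selecting differences $d$ that create no new rational approximations.

\begin{lemma}\label{l51}
Let $\delta>0$. There is a constant $C=C(k,\delta)\ge1$ with the following property. Suppose that $N^\delta\le D\le N$, $1\le X\le N^4$ and $0<\eta\le N^{-\delta}/X$. Let $\theta_1,\theta_2\in\mathbb R$, and let $r_0\le N^{k+1}$ be a natural number. Then there is a set $\mathscr D\subseteq[D,CD]$ of $\gg D^{1-\eps}$ integers coprime to $r_0$ such that
\[
\|\theta d^lm\|\le\eta\quad\Longrightarrow\quad\|\theta m\|\le d^{-l}\|\theta d^lm\|
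\]
whenever $d\in\mathscr D$, $\theta\in\{\theta_1,\theta_2\}$, $1\le l\le k$, and $m$ is an integer with $|m|\le X$.
\end{lemma}

\begin{proof}
Put $I=\lceil2k/\delta\rceil$ and $P=D^{1/I}$. Fix a real number $\beta$ and an exponent $l\le k$. Consider all solutions of $|\beta\varpi^lm-v|\le\eta$ with $P<\varpi\le2P$, $1\le m\le X$ and $v\in\mathbb Z$. Since $2\eta X(2P)^l<1$, the fractions $v/(\varpi^lm)$ all coincide. Their reduced denominator has $O(1)$ prime factors exceeding $P$. For every other $\varpi$ it divides $m$, so that $\varpi^l\mid v$. Thus, for all but $O(1)$ primes $\varpi\in(P,2P]$, the conditions $|m|\le X$ and $\|\beta\varpi^lm\|\le\eta$ imply that $\|\beta m\|\le\varpi^{-l}\|\beta\varpi^lm\|$.

Choose $\varpi_1,\ldots,\varpi_I\in(P,2P]$ in turn. At the $i$-th step, avoid the divisors of $r_0$ and the exceptional primes for $\beta=\theta(\varpi_1\cdots\varpi_{i-1})^l$, for each $\theta$ and $l$. This yields $\gg D(\log D)^{-I}$ products $d=\varpi_1\cdots\varpi_I$ in $[D,2^ID]$. The required implication follows on removing the primes one at a time, starting with $\varpi_I$.
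\end{proof}

Let $H\le N$ be a natural number, put $D=N/H$, and let $\mathscr D\subseteq[D,CD]$ be a set of $\gg D^{1-\eps}$ integers. Consider the integer triples $(h,d,y)$ with $1\le h<N$, $d\in\mathscr D$ and $|y|\le CN$. Call $(h,d,y)$ and $(h',d',y')$ {\it neighbours} if, for $1\le l\le k-1$, the coefficient of $x^l$ in
\[
(\Delta_h\psi)(y+dx)-(\Delta_{h'}\psi)(y'+d'x)
\]
lies within $H^{-l}$ of an integer. Let $M$ be the largest number of values of $h'$ that occur in pairs of neighbours with $h$, $d$ and $d'$ fixed.

Suppose that $(h,d,y_i)$ and $(h',d',y_i')$ are neighbours for both $i=1$ and $i=2$. We then write
\begin{equation}\label{5.1}
u=y_2-y_1,\qquad u'=y_2'-y_1',\qquad z=h(ud'-u'd),
\end{equation}
and call $z$ a {\it defect}. Note that $z\ll N^2D$. Let $W$ be the number of non-zero integers that occur as defects.

\begin{lemma}\label{l52}
One has
\[
U\ll N^\eps\Bigl(\frac MN\cdot\frac{N+W}{N^2D}\Bigr)^{2/(k(k-1))}.
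\]
\end{lemma}

\begin{proof}
Put $s=k(k-1)$. For $\boldsymbol\xi\in(\mathbb R/\mathbb Z)^{k-1}$, let $\Phi(\boldsymbol\xi)$ be the largest modulus of a sum of $e(\xi_1x+\ldots+\xi_{k-1}x^{k-1})$ over a subinterval of $[1,H]$. By Vinogradov's mean value theorem \cite{BDG,Woo19}, the sum over all of $[1,H]$ has $s$-th moment $O(H^{s/2+\eps})$. Completing the sum in the variable $\xi_1$, we obtain the same bound for $\int\Phi^s$.

Divide the torus into $H^{s/2}$ boxes $\mathfrak b$ with sides $H^{-1},\ldots,H^{1-k}$. By partial summation, the supremum $\Phi_{\mathfrak b}$ of $\Phi$ on a box is at most a constant times its infimum. Therefore
\[
\sum_{\mathfrak b}\Phi_{\mathfrak b}^s\ll H^{s+\eps}.
\]

Let $\boldsymbol\xi(h,d,y)$ be the vector of non-constant coefficients of $(\Delta_h\psi)(y+dx)$. Let $n_{\mathfrak b}$ count the triples for which it lies in $\mathfrak b$, and put $\mathcal N=\sum n_{\mathfrak b}\asymp N^2|\mathscr D|$. Writing the variable in $S_h$ as $y+dx$, and averaging over $1\le x\le H$, we get
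\[
|S_h|\le H^{-1}\sum_{|y|\le CN}\Phi(\boldsymbol\xi(h,d,y))\qquad(d\in\mathscr D).
\]
Apply Cauchy's inequality, average over $d$, and then use H\"older's inequality. This gives
\begin{equation}\label{5.2}
N^{-3}\sum_h|S_h|^2\ll\frac1{H^2\mathcal N}\sum_{\mathfrak b}n_{\mathfrak b}\Phi_{\mathfrak b}^2\ll N^\eps\Bigl(\mathcal N^{-2}\sum_{\mathfrak b}n_{\mathfrak b}^2\Bigr)^{2/s}.
\end{equation}

Triples in the same box are neighbours. To count such pairs, fix $d$, $d'$ and $h$, and then one of at most $M$ values of $h'$. Fix one admissible pair $(y_1,y_1')$. Any other is determined by $(u,u')$, and each value of $ud'-u'd$ arises from $O(H\gcd(d,d'))$ pairs $(u,u')$. The number of values of $ud'-u'd$ is at most the number of defects divisible by $h$. Summed over $h$, this is $O(N+N^\eps W)$. Hence
\[
\sum_{\mathfrak b}n_{\mathfrak b}^2\ll N^\eps M(N+W)H\sum_{d,d'\le CD}\gcd(d,d')\ll N^{1+2\eps}DM(N+W).
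\]
The lemma now follows from \eqref{5.2} and \eqref{3.3}, the term $N^{-1}$ being negligible.
\end{proof}

We need two observations in order to estimate $M$ and $W$. First, when $2Y^2<N^k$, one has
\begin{equation}\label{5.3}
\operatorname{card}\{m\in\mathbb Z:0<|m|\le Y,\ \|m\alpha_k\|\le YN^{-k}\}\ll Y\Xi.
\end{equation}
Indeed, the pairs $(m,v)$ with $|m|\le Y$ and $|m\alpha_k-v|\le YN^{-k}$ are multiples $t(r,b)$ of a single integer pair. They satisfy $|t|R_k\le2Y$, and \eqref{2.5} applies.

Second, in the situation of \eqref{5.1}, associate with any polynomial $P$ the polynomials
\begin{equation}\label{5.4}
E_i(x)=(\Delta_hP)(y_i+dx)-(\Delta_{h'}P)(y_i'+d'x)\qquad(i=1,2).
\end{equation}
Suppose that $P(x)=\lambda x^j+\ldots$ has degree at most $j$. The coefficient of $x^{j-1}$ in $E_1$, and that of $x^{j-2}$ in $E_2-E_1$, are respectively
\[
A_1=j\lambda(hd^{j-1}-h'd'^{\,j-1}),\qquad A_2=j(j-1)\lambda(hd^{j-2}u-h'd'^{\,j-2}u').
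\]
Eliminating $h'$, we obtain
\begin{equation}\label{5.5}
d'A_2-(j-1)u'A_1=j(j-1)\lambda d^{j-2}z.
\end{equation}

\begin{proof}[The proof of Theorem \ref{t3}]
Fix $0<\delta<1/10$, and put
\[
H=\lceil N^{4/k+\delta}\rceil,\qquad X=N^{2+\delta}D,\qquad\eta=N^\delta DH^{2-k}.
\]
Then $\eta X=N^{4+2\delta}H^{-k}\le N^{-\delta}$. Take $\mathscr D$ from Lemma \ref{l51}, with $\theta_1=\theta_2=\alpha_k$ and $r_0=1$.

Suppose that $h_1'$ and $h_2'$ occur with the same $h$, $d$ and $d'$. The coefficients of $x^{k-1}$ show that $\|k(h_1'-h_2')d'^{\,k-1}\alpha_k\|\le2H^{1-k}\le\eta$. By Lemma \ref{l51}, we have $\|k(h_1'-h_2')\alpha_k\|\le2N^{1-k}$. Thus \eqref{5.3}, with $Y=kN$, gives
\begin{equation}\label{5.6}
M\ll1+N\Xi=N\Theta.
\end{equation}

Next let $z$ be a defect. By \eqref{5.5} with $P=\psi$ and $j=k$,
\[
\|k(k-1)zd^{k-2}\alpha_k\|\ll DH^{2-k}+NH^{1-k}\ll DH^{2-k}.
\]
Lemma \ref{l51} yields $\|k(k-1)z\alpha_k\|\ll DN^{2-k}$. Since $k\ge6$ and $D=o(N)$, we may apply \eqref{5.3} with $Y\asymp N^2D$, and so $W\ll N^2D\,\Xi$. Lemma \ref{l52} now gives
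\[
U\ll N^\eps\bigl(\Theta(\Xi+N^{4/k+\delta-2})\bigr)^{2/(k(k-1))}.
\]
As $\delta$ is arbitrarily small, the theorem follows from \eqref{2.2}.
\end{proof}

\section{Polynomials of large degree}
To prove Theorem \ref{t4} we make use of the lower coefficients of $\psi$ as well. We may suppose that $\gamma\le1/2$. Put $J=\lceil10/\gamma\rceil+2$, and let $k>J$. There are two cases, according to the size of $R_J$.

\begin{lemma}\label{l61}
There is a number $c>0$, depending only on $\gamma$, such that $V\ll N^{-c/k}$ whenever $R_2>N$ and $R_J\le N^{2-\gamma}$.
\end{lemma}

\begin{proof}
Put $\tau=2^{-J-2}$, and take a splitting \eqref{2.4} of level $J$ and height $R_J$.

Suppose first that $R_J\le N^\tau$. Expand $e(f(x)/r)$ in additive characters modulo $r$, and remove $e(\phi(x))$ by partial summation. This gives
\[
NV\ll R_J\sup_\beta\max_{Y\le N}\Bigl|\sum_{1\le x\le Y}e(\psi_0(x)+\beta x)\Bigr|.
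\]
If the supremum exceeded $N^{1-2\tau}$, then Lemma \ref{l31}, with $n=J-1$ and $\delta=\tau$, would supply $r'\in\mathbb N$ with $r'+\sum_{i=2}^{J-1}N^i\|r'\alpha_i\|\ll N^{2J\tau}$. The denominator $rr'$ would then show that $R_2\ll N^{(2J+1)\tau}$, contrary to hypothesis. Hence $V\ll N^{-\tau}$.

Now suppose that $R_J>N^\tau$. Put $t=J-2$, and write $P_{\mathbf h}=\Delta_{h_1}\cdots\Delta_{h_t}P$. Weyl differencing \cite[Lemma 2.3]{Vau}, followed by completion of the inner sums, gives
\begin{equation}\label{6.1}
V^{2^t}\ll N^{\eps-t-1}\sum_{|h_1|,\ldots,|h_t|<N}\sup_\beta\Bigl|\sum_{1\le x\le N}e(\psi_{\mathbf h}(x)+\beta x)\Bigr|.
\end{equation}
The terms of degree at least $2$ in $f_{\mathbf h}/r$ and $\phi_{\mathbf h}$ provide a splitting of $\psi_{\mathbf h}$ of level $2$. Write its height as $R=r_{\mathbf h}B_{\mathbf h}$, so that $r_{\mathbf h}\mid r$ and $B_{\mathbf h}\ll B$.

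Put $\Pi=h_1\cdots h_t$, and apply \eqref{3.2} $t$ times. For $i\ge J$, this expresses $(k!)^t\Pi a_i$ as a combination of the coefficients of $x^l$ in $f_{\mathbf h}$ with $l\ge i-t\ge2$. The multipliers are integers of size $O(N^{l-i+t})$, and the same relation links $\beta_i$ with $\phi_{\mathbf h}$. It follows that
\[
r_{\mathbf h}\gg r/(r,\Pi)\quad\text{and}\quad B_{\mathbf h}\gg B|\Pi|N^{-t}.
\]

Let $\sigma=\tau/(4t)$. For all but $O(N^{t-\sigma+\eps})$ vectors $\mathbf h$, one has $|h_i|\ge N^{1-\sigma}$ and $(r,h_i)\le N^\sigma$ for every $i$. For these vectors $N^{\tau/2}\ll R\ll N^{2-\gamma}$, and so $(N+R)R^{-1/2}\ll N^{1-\xi}$, where $\xi=\min\{\tau/4,\gamma/2\}$. By Lemma \ref{l22}, the inner sum in \eqref{6.1} is then
\[
\ll N^\eps\sup_{m\ge1}\min\{1+N/m,\ N^{1-\xi}m^{k/2-1}\}\ll N^{1-2\xi/k+\eps}.
\]
Hence $V^{2^t}\ll N^\eps(N^{-\sigma}+N^{-2\xi/k})$, and we may take $c=2^{-t}\min\{\sigma,\xi\}$.
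\end{proof}

\begin{lemma}\label{l62}
If $R_J>N^{2-\gamma}$, then $U\ll N^\eps(\Theta N^{\gamma-2})^{2/(k(k-1))}$.
\end{lemma}

\begin{proof}
Let $j$ be the largest index with $R_j>N^{2-\gamma}$, so that $J\le j\le k$. Take splittings of least height
\[
\psi=\psi_0+f/r+\phi\quad\text{and}\quad\psi=\psi_1+f_1/r_1+\phi_1
\]
of levels $j$ and $j+1$ respectively. Put $H=\lceil N^\gamma\rceil$, so that $H^{j-2}\ge N^{10}$. Choose $\mathscr D$ by Lemma \ref{l51}, with
\[
\delta=1/3,\quad X=N^4,\quad\eta=N^{-5},\quad\theta_1=\alpha_k,\quad\theta_2=r_1\alpha_j,\quad r_0=r.
\]
The proof of \eqref{5.6} applies unchanged. By Lemma \ref{l52}, it therefore suffices to show that $W\ll N$. Let $z$ be a non-zero defect, and adopt the notation \eqref{5.1} and \eqref{5.4}.

We first show that $R_j\ll N^5$. Since $R_{j+1}\le N^2$, the coefficient of $x^l$ in $r_1\phi_1(y+dx)$ is $O(N^2H^{-l})$ when $y\ll N$ and $d\in\mathscr D$. So for $P=r_1\psi_1$ and $l\ge1$, the coefficient of $x^l$ in $E_i$ lies within $O(N^2H^{-l})$ of an integer. From \eqref{5.5} we obtain
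\[
\|j(j-1)zd^{j-2}r_1\alpha_j\|\ll N^2DH^{2-j}\le N^{-7}.
\]
Put $r'=j(j-1)r_1|z|$, so that $1\le r'\ll N^5$. Lemma \ref{l51} gives $\|r'\alpha_j\|\ll N^{5-j}$. For $i>j$ we have $\|r'\alpha_i\|\ll N^3\|r_1\alpha_i\|\le N^{5-i}$. Thus $R_j=rB\ll N^5$, as claimed.

Now take $P=\psi$. Consider the coefficients of $x^l$ in $E_1$ for $l\ge j-1$, and in $E_2-E_1$ for $l\ge j-2$. The polynomial $\psi_0$ contributes to none of them. Each therefore has the form $b/r+\zeta$, where the integer $b$ comes from $f$, and $\zeta\ll BH^{-l}$ comes from $\phi$. Each also lies within $2H^{-l}$ of an integer. Since $rBH^{-l}\ll N^{-5}$, we conclude that
\begin{equation}\label{6.2}
r\mid b\quad\text{and}\quad|\zeta|\le2H^{-l}.
\end{equation}

Put $v=(ud'-u'd)/d'$, so that $hv=z/d'$. For every polynomial $P$, one has the identity
\begin{equation}\label{6.3}
(E_2-E_1)(x)-(\Delta_{u'/d'}E_1)(x)=(\Delta_v\Delta_hP)(y_2-v+dx).
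\end{equation}
The terms of degree at least $j-2$ on the left involve only the coefficients covered by \eqref{6.2}.

Apply \eqref{6.3} to $P=f$ over $\mathbb Z/r\mathbb Z$, where $d$ and $d'$ are units. It shows that $\Delta_v\Delta_hf$ has degree less than $j-2$. Two applications of \eqref{3.2} give $(k!)^2hva_i\equiv0\pmod r$ for $i\ge j$. As $(r,a_j,\ldots,a_k)=1$, we infer that $r\mid(k!)^2z$.

Next apply \eqref{6.3} to $P=\phi$ over $\mathbb R$, where $u'/d'\ll H$ and $v\ll N$. For $l\ge j-2$, the coefficient of $x^l$ on the left is $O(H^{-l})$. That of $\Delta_v\Delta_h\phi$ is consequently $O(N^{-l})$. Two applications of \eqref{3.2} give $hv\beta_i\ll N^{2-i}$ for $i\ge j$. Together with $z\ll N^2D$, this shows that $z\ll N^2D/B$.

Combining these two conclusions, we find that $W\ll N^2D/(rB)\le N^\gamma D\le N$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{t4}]
If $R_2\le N$, apply Lemma \ref{l23}. If $R_J>N^{2-\gamma}$, apply Lemma \ref{l62} and \eqref{2.2}. In the remaining case, Lemma \ref{l61} and \eqref{2.1} give $F\ll N^{1+\eps-c\mu/k}$. Since $\Theta N^{\gamma-2}\ge N^{-3}$, this suffices as soon as $k-1\ge3/c$.
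\end{proof}

\begin{thebibliography}{9}
\bibitem{Bak86} R. C. Baker, \emph{Diophantine inequalities}, London Math. Soc. Monographs, New Series, vol. 1, Oxford University Press, Oxford, 1986.
\bibitem{Bak16} R. C. Baker, \emph{Small fractional parts of polynomials}, Funct. Approx. Comment. Math. \textbf{55} (2016), 131--137.
\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.
\bibitem{HB} D. R. Heath-Brown, \emph{A new $k$th derivative estimate for exponential sums via Vinogradov's mean value}, Proc. Steklov Inst. Math. \textbf{296} (2017), 88--103.
\bibitem{Hu} X. Hu, \emph{Improved Weyl bounds on short intervals}, preprint (2026), arXiv:2609.02478.
\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood method}, second edition, Cambridge University Press, Cambridge, 1997.
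\bibitem{Woo19} T. D. Wooley, \emph{Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. London Math. Soc. (3) \textbf{118} (2019), 942--1016.
\bibitem{Woo} T. D. Wooley, \emph{Subconvex $L^p$-sets, Weyl's inequality, and equidistribution}, J. Inst. Math. Jussieu \textbf{25} (2026); arXiv:2508.13384.
\bibitem{Zyg} A. Zygmund, \emph{Trigonometric series}, vol. I, second edition, Cambridge University Press, Cambridge, 1959.
\end{thebibliography}
\end{document}
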